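\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}

\title[The optimal Descartes' rule of signs is not computable]{The Optimal Descartes' Rule of Signs\\ for Polynomial Systems is not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In one variable, and for systems supported on circuits, the largest possible number of positive roots is an explicit function of the signs of certain minors formed from the exponents and the coefficients. We prove that for systems in $n$ variables with $n+11$ monomials this function is not computable, even up to a constant factor. Already for $n+3$ monomials, no finite list of polynomial sign conditions gives a bound that is sharp for each support. For real exponents, the optimal bound is computable if and only if the real exponential field is decidable.
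\end{abstract}

\maketitle

\section{Introduction}

Descartes' rule of signs bounds the number of positive roots of a real polynomial in one variable, counted with multiplicity, by the number of sign changes among its coefficients. It has three features that one would like to keep in several variables: it uses nothing but signs, it can be evaluated, and no smaller bound can be drawn from the same signs.

Let $\A=\{a_0,\dots,a_{n+k}\}\subset\Z^n$ be an ordered set which affinely spans $\R^n$. We call $k$ its \emph{codimension}. A real matrix $C=(c_{i,j})$ of size $n\times(n+k+1)$ defines the system
\begin{equation}\label{eq:system}
\sum_{j=0}^{n+k}c_{i,j}\,x^{a_j}=0,\qquad i=1,\dots,n.
\end{equation}
We write $n_\A(C)$ for the number of its solutions in $\R^n_{>0}$, counted with multiplicity, and $n^*_\A(C)$ for the number of nondegenerate ones. Both make sense for real exponents as well.

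Khovanskii \cite{Kh} and Bihan and Sottile \cite{BS} bounded $n^*_\A(C)$ in terms of $n$ and $k$, without using signs. Itenberg and Roy \cite{IR} proposed a sharp rule of signs, which Li and Wang \cite{LW} disproved. Sign conditions for having at most one positive solution were found in \cite{M+}. For circuits, where $k=1$, Bihan and Dickenstein \cite{BD} gave a rule of signs, and Bihan, Dickenstein and Forsg{\aa}rd \cite{BDF} refined it to an optimal one. Bihan \cite{Bi} has recently extended these upper bounds to every $k$, under genericity assumptions; the extension is not sharp in general. The question addressed here is whether an optimal rule exists for arbitrary supports.

We first say which signs are meant. The numbers $n_\A(C)$ and $n^*_\A(C)$ do not change under row operations on $C$ or affine transformations of $\A$, and each equation may be multiplied by its own monomial. This led the authors of \cite{BDF} to use the maximal minors of $C$ together with those of the Cayley matrix of $n$ copies of $\A$. Up to sign, and apart from zeros, the latter are the determinants
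\begin{equation}\label{eq:dets}
\det(a_{j_1}-a_{i_1},\dots,a_{j_n}-a_{i_n}).
\end{equation}
We call the list of the signs of all these numbers the \emph{type} of the system. Let $D(\tau)$ be the largest finite value of $n_\A(C)$ on the systems of type $\tau$. Thus $D$ is the optimal rule of signs. For $n=1$ the type consists of the order of the exponents and the signs of the coefficients, and $D$ is Descartes' bound. For circuits, \cite[Theorems 2.4 and 3.4]{BDF} express $D$ through a number of sign changes.

Our main result, Theorem~\ref{thm:main}, shows that no algorithm computes $D$. In a simplified form, it says that there are no constant $K$ and computable function $B$ with
\[
D(\tau)\ \le\ B(\tau)\ \le\ K\,D(\tau)
\]
for all types of systems with $n+11$ monomials. The number $n$ of variables is not fixed here, since otherwise there would be only finitely many types. So the three features of Descartes' rule are incompatible for general systems.

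The algorithm is only asked to work on types of actual systems. The theorem is therefore not about recognizing which lists of signs occur. Sturmfels \cite{St} showed that the recognition problem for rational point configurations is equivalent to Hilbert's tenth problem over $\Q$, whose negative solution appears in the preprint \cite{OAI}. We use neither result.

The proof combines two classical tools. The constructions of von Staudt, as used by Mn\"ev \cite{Mn} and Shor \cite{Sh}, let the type impose any semialgebraic condition on certain coefficients. Multipoint Pad\'e approximants of $x^s$ then tie these coefficients to the exponents. The following example shows the simplest tie of this kind.

\begin{example}\label{ex:intro}
Let $0<\alpha<1$ and $b,\lambda>0$. The system
\[
y=1+bx,\qquad z=1+x,\qquad \lambda\,x^\alpha z\,y^{-1}=1
\]
is supported on a circuit. It reduces to $\lambda x^\alpha=(1+bx)/(1+x)$, which has three positive roots for suitable $b$ and $\lambda$. If $b=9$, however, some $\lambda$ gives three roots if and only if $\alpha\le 1/2$. Inside a larger system, the type can force $b=9$. The optimal bound then compares an exponent, which is rational, with a real number prescribed by signs.
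\end{example}

Section~\ref{sec:main} contains the statement and proof of the main result. Section~\ref{sec:second} shows that obstructions remain when multiple roots are ignored or real exponents are allowed. By Theorem~\ref{thm:tarski}, an algorithm for the optimal bound on nondegenerate solutions would decide the first order theory of the real exponential field, an open problem of Tarski. For real exponents the two problems are equivalent.

The rule of \cite{BDF} is moreover sharp for each individual circuit. We finish with Theorem~\ref{thm:codim2}: this property is lost for $n+3$ monomials, whatever polynomial sign conditions on the exponents and the coefficients are added to the signs of the minors of $C$.

The systems we construct are far from generic. We prove nothing about types without vanishing minors, or about the optimal bound attached to the oriented matroids of $\A$ and $C$ alone.

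\section{Descartes' rule of signs for arbitrary supports}\label{sec:main}

The multiplicity of a solution is the dimension of its local analytic algebra. The number of isolated positive solutions of \eqref{eq:system} has an explicit bound in terms of $n$ and $k$ \cite{Kh}, and so does each finite multiplicity \cite{Ga}. Hence the maxima in the next definition exist.

\begin{definition}\label{def:D}
A type is \emph{integral} if it is the type of a system with integer exponents. For such a type $\tau$, let $D(\tau)$ be the largest finite value of $n_\A(C)$ on the systems of type $\tau$ with integer exponents, or $0$ if there is no finite value. Define $D^*(\tau)$ in the same way from $n^*_\A(C)$. A function on integral types is \emph{computable} if some algorithm returns its value whenever the input is an integral type. Nothing is required on other inputs.

Allowing real exponents throughout, we obtain functions $D_\R$ and $D^*_\R$ and the corresponding notion of computability.
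\end{definition}

Multiplying $\A$ by a positive integer changes neither the type nor the number of solutions. We may therefore use rational exponents in place of integer ones.

\begin{thm}\label{thm:main}
{\bf The optimal rule of signs is not computable.}
Let $k\ge10$ and $K\ge 1$. There is no computable integer valued function $B$ such that
\begin{equation}\label{eq:main}
D(\tau)\ \le\ B(\tau)\ \le\ K\,D(\tau)^{1+\frac1{2k}}
\end{equation}
for all integral types $\tau$ of codimension $k$ with $D(\tau)>0$. In particular, $D$ is not computable.
\end{thm}

The proof uses products of systems like the one in Example~\ref{ex:intro}. For $d\ge1$ let $\cR_d$ be the family of rational functions
\[
R(x)=\prod_{i=1}^d\frac{1+b_ix}{1+b'_ix},\qquad b_i,b_i'>0,
\]
which we identify with its parameter space $\R_{>0}^{2d}$. Put $g_R(x)=x\frac{d}{dx}\log R(x)$. This is a rational function of degree at most $2d$ which vanishes at $0$ and at $\infty$, and all its poles are negative.

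For $\alpha\in\R\setminus\Z$, let $Z(\alpha,R)$ be the maximum over $\lambda>0$ of the number of positive roots of $\lambda x^\alpha=R(x)$, counted with multiplicity. Define $Z^*(\alpha,R)$ likewise, counting only simple roots. Descartes' rule holds for real exponents, so clearing the denominator gives
\begin{equation}\label{eq:2d+1}
Z(\alpha,R)\le 2d+1 .
\end{equation}
The roots in question are those of
\begin{equation}\label{eq:F}
F(x)=\log\lambda+\alpha\log x-\log R(x),\qquad\text{where}\quad xF'(x)=\alpha-g_R(x).
\end{equation}

Fix $k\ge2$, degrees $d_1,\dots,d_k\ge1$ and an integer $\ell\ge0$. We use the variables
\[
x_j,\ y_{j,i},\ z_{j,i}\quad(1\le j\le k,\ 1\le i\le d_j),\qquad w_1,\dots,w_\ell .
\]
Let $n$ be their number, and let $e_t\in\R^n$ be the unit vector of the variable $t$. For $\alpha\in\R^k$, the support $\A(\alpha)$ consists of the origin, the $n$ unit vectors and the $k$ points
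\[
\nu_j=\alpha_j\,e_{x_j}+\sum_{i=1}^{d_j}(e_{z_{j,i}}-e_{y_{j,i}}).
\]
It has codimension $k$. We list the points $0,e_{x_1},\dots,e_{x_k}$ first. By the \emph{signs} of a support we mean the signs of the determinants \eqref{eq:dets}, and by the signs of a coefficient matrix those of its maximal minors.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item A support $\A'\subset\R^n$ with the same signs as $\A(\alpha)$ is affinely equivalent to some $\A(\alpha')$. Each of the expressions
\[
\alpha_j,\quad \alpha_j-1,\quad \alpha_j-\alpha_l,\quad \alpha_j-\alpha_l-1
\]
has the same sign at $\alpha'$ as at $\alpha$. If $\A'$ is rational, so is $\alpha'$.
\item Let $s\mapsto\alpha(s)$ be an affine map $\R^r\to\R^k$ with integer coefficients. One can compute integers $q$ and $0\le p_1,\dots,p_r<q$, independent of $\ell$, such that the signs of $\A(\alpha(s))$ are constant on the cube $p_j<qs_j<p_j+1$.
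\end{enumerate}
\end{lemma}

\begin{proof}
(1) The points of $\A'$ which correspond to the origin and the unit vectors form a positively oriented affine basis. An affine map of positive determinant, rational if $\A'$ is, sends them to the origin and the unit vectors. For a nonempty set $J$ of variables let $\sigma_J$ be the sum of the coordinates indexed by $J$. Its kernel is spanned by $n-1$ differences of points of this basis. So the signs of the support determine the sign of $\sigma_J(a-a')$ for any two of its points $a,a'$.

Taking $J=\{t\}$ and the differences $\nu_j-0$ and $\nu_j-e_t$, we see that the position of each coordinate of $\nu_j$ relative to $0$ and $1$ is determined. Taking $J=\{y_{j,i},z_{j,i}\}$ shows that the coordinates equal to $-1$ are preserved too. Thus we obtain $\A(\alpha')$. For the last two expressions, with $j\neq l$, use the difference $\nu_j-\nu_l$ and the sets $\{x_j,x_l\}$ and $\{x_j,x_l,z_{l,1}\}$.

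(2) The determinants \eqref{eq:dets} are polynomials in $s$. If $e_{w_\ell}$ occurs in no column of such a determinant, it vanishes. Otherwise, use one column in which $e_{w_\ell}$ occurs to remove it from the others, which remain differences of points of the support. Expanding along the row of $w_\ell$ gives, up to sign, one of the determinants for $\ell-1$. Hence every nonzero polynomial which occurs is, up to sign, one that occurs for $\ell=0$. Search for a cube on which none of these vanishes.
\end{proof}

We turn to the coefficients. Semialgebraic sets given to an algorithm are described by first order formulas with rational coefficients, and we use the effective Tarski--Seidenberg theorem freely. The next proposition is an elementary variant of the constructions in \cite{Mn,Sh}.

\begin{prop}\label{prop:coeff}
Given a semialgebraic set $\Sigma\subset\cR_{d_1}\times\dots\times\cR_{d_k}$, one can compute an integer $\ell$ and a finite set $X$ of lists of signs of coefficient matrices, each list realized by a real matrix, with the following property. For every $\alpha\in(\R\setminus\Z)^k$,
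\begin{equation}\label{eq:product}
\max_{C\text{ with signs in }X} n_{\A(\alpha)}(C)\ =\ \max_{(R_1,\dots,R_k)\in\Sigma}\ \prod_{j=1}^k Z(\alpha_j,R_j),
\end{equation}
and the same holds for $n^*$ and $Z^*$. Each of these systems has a positive solution. If $\Sigma$ is empty, so is $X$.
\end{prop}

\begin{proof}
We first write $\Sigma$ as a coordinate projection of the set $V$ of \emph{positive} solutions $\zeta$ of a finite system of equations of the forms
\begin{equation}\label{eq:elementary}
\zeta_i=1,\qquad \zeta_i+\zeta_j=\zeta_l,\qquad \zeta_i\,\zeta_j=\zeta_l .
\end{equation}
To do so, eliminate quantifiers, replace each inequality $f>0$ by $t^2f=1$ with a new unknown $t$, and combine the equations into one by products and sums of squares. Write each new unknown as a difference of two positive ones. Move the negative terms to the other side and add $1$ to both sides. Finally, introduce an unknown for each intermediate sum and product. The parameters $b_{j,i},b'_{j,i}$ of $R_j$ are among the coordinates of $\zeta$.

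For $\zeta\in V$ consider the equations
\begin{equation}\label{eq:blocks}
y_{j,i}=1+b_{j,i}x_j,\qquad z_{j,i}=1+b'_{j,i}x_j,\qquad x_j^{\alpha_j}\prod_i z_{j,i}\,y_{j,i}^{-1}=1 .
\end{equation}
Let $[\beta,\gamma]$ stand for an equation $w=1+\beta x_1+\gamma(x_2+\dots+x_k)$ with a new variable $w$. Add to \eqref{eq:blocks} the equations
\begin{itemize}
\item $[1,1]$, and $[\zeta_i,\zeta_i]$ for every $i$;
\item $[\zeta_i,\zeta_j]$, $[0,\zeta_l]$ and $[\zeta_l,0]$ for every addition in \eqref{eq:elementary};
\item $[1,\zeta_i]$ and $[\zeta_j,\zeta_l]$ for every multiplication in \eqref{eq:elementary}.
\end{itemize}
Let $\ell$ be the number of added equations. We obtain a system supported on $\A(\alpha)$ with coefficient matrix $C(\zeta)=(-E(\zeta)\mid I_n)$, where the columns of $E(\zeta)$ correspond to $1,x_1,\dots,x_k$. Let $X$ be the set of lists of signs of $C(\zeta)$ for $\zeta\in V$. It can be computed.

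Suppose that $C$ has the same signs as $C(\zeta)$. Row operations bring it to the form $(-E\mid I_n)$, where all minors of $E$, of every size, have the same signs as those of $E(\zeta)$. Multiply the rows of $E$ and its last $k$ columns by positive numbers, so that the first column and the row corresponding to $[1,1]$ consist of ones. This amounts to rescaling the variables, except that the last equation in \eqref{eq:blocks} acquires a right hand side $1/\lambda_j>0$.

After this normalization, the equality of two entries in the same row, or in the same column, is expressed by the vanishing of a $2\times2$ minor. Every such equality in $E(\zeta)$ therefore holds in $E$. Each occurrence of $\zeta_i$ lies in the same column as an entry $\zeta_i$ of the row $[\zeta_i,\zeta_i]$. It follows that $E=E(\zeta')$ for a positive vector $\zeta'$, and that $\zeta'_i=1$ whenever $\zeta_i=1$. The minors
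\[
\det\begin{pmatrix}1&\zeta_i&\zeta_j\\1&0&\zeta_l\\1&\zeta_l&0\end{pmatrix}=\zeta_l(\zeta_i+\zeta_j-\zeta_l),
\qquad
\det\begin{pmatrix}1&\zeta_i\\ \zeta_j&\zeta_l\end{pmatrix}=\zeta_l-\zeta_i\zeta_j
\]
attached to the additions and the multiplications vanish at $\zeta$, hence at $\zeta'$. So $\zeta'\in V$.

The variables $y,z,w$ are affine functions of $x_1,\dots,x_k$, and they are positive when the $x_j$ are. Eliminating them preserves multiplicities and leaves
\begin{equation}\label{eq:separated}
\lambda_j\,x_j^{\alpha_j}=R_j(x_j),\qquad j=1,\dots,k,
\end{equation}
with $(R_1,\dots,R_k)\in\Sigma$. Conversely, every point of $\Sigma$ and every $\lambda\in\R_{>0}^k$ occur in this way, because scaling a row of $E(\zeta)$ by a positive number changes no sign. The variables in \eqref{eq:separated} are separated, so the numbers of solutions multiply. Each equation has a positive root, since $\log R_j$ is bounded on $\R_{>0}$ and $\alpha_j\ne0$.
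\end{proof}

We now need rational functions for which \eqref{eq:2d+1} is an equality. The following lemma and its proof are classical in the theory of multipoint Pad\'e approximation; compare \cite{GL}.

\begin{lemma}\label{lem:pade}
Let $0<s<1$, and let $\xi_1,\dots,\xi_{2d+1}$ be positive numbers, not necessarily distinct. There are polynomials $P,Q$ of degree $d$, with positive coefficients and simple negative roots, such that the positive roots of $f=x^sQ-P$, listed with multiplicity, are exactly the $\xi_i$. Thus the $\xi_i$ are the roots of $\lambda x^s=R(x)$ for some $R\in\cR_d$ and $\lambda>0$.
\end{lemma}

\begin{proof}
By linear algebra there are real polynomials $P,Q$ of degree at most $d$, not both zero, such that $f$ has at least the prescribed roots. By Descartes' rule it has no others, and its $2d+2$ coefficients are nonzero and alternate in sign. So we may assume that $P$ and $Q$ have degree $d$ and positive coefficients.

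Put $\omega(z)=\prod_i(z-\xi_i)$ and let $0\le j<d$. The function $z^jf(z)/\omega(z)$ is holomorphic on $\C\setminus(-\infty,0]$, bounded near $0$, and $O(|z|^{s-2})$ at infinity. Integrating it around the cut gives
\[
\int_0^\infty t^{j}\,Q(-t)\,\frac{t^s\,dt}{\omega(-t)}=0 .
\]
As $\omega(-t)$ has constant sign, $Q(-t)$ changes sign at least $d$ times for $t>0$. The same argument applies to $z^{j-s}f(z)/\omega(z)$, which is $O(|z|^{-s})$ at $0$ and $O(|z|^{-2})$ at infinity, and gives the assertion for $P$. Take $\lambda=Q(0)/P(0)$ and $R=\lambda P/Q$.
\end{proof}

Set
\[
\Omega=(0,1)\times(1,\infty)\times(0,\infty),\qquad \Gamma=\{(s,u,v)\in\Omega : v=u^s\}.
\]

\begin{definition}\label{def:encode}
Let $m\ge7$ be odd and $2d+1=m^2$. We say that $R\in\cR_d$ \emph{encodes} $(s,u,v)\in\Omega$ if, for $i=0,\dots,m-1$, we have $R(u^i)=v^iR(1)$ and the function $g_R-s$ vanishes at $u^i$ to order at least $m-1$.
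\end{definition}

This relation is semialgebraic. Nevertheless, the number of roots detects the transcendental set $\Gamma$.

\begin{prop}\label{prop:gap}
\begin{enumerate}
\item Every $(s,u,v)\in\Gamma$ is encoded by some $R$ with $Z(s,R)=m^2$.
\item Suppose that $R$ encodes $(s,u,v)\in\Omega$, that $0<\alpha<1$ and that $Z(\alpha,R)>6m$. Then $\alpha=s$ and $(s,u,v)\in\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Lemma~\ref{lem:pade} to the points $1,u,\dots,u^{m-1}$, each repeated $m$ times, and use \eqref{eq:F}.

For (2), put $h=g_R-s$. Since $h(0)=-s$ and $h(1)=0$, the function $h$ is not constant. It has at most $m^2-1$ complex zeros counted with multiplicity, and at least $m(m-1)$ of them lie at the points $u^i$. So the number $N_0$ of its distinct complex zeros is at most $2m-1$. Fix $\lambda>0$ and let $F$ be as in \eqref{eq:F}.

Assume first that $\alpha\ne s$. Let $N_\infty$ be the number of distinct poles of $h$. The function $h'/h$ has $N_0+N_\infty$ simple poles and vanishes at infinity, so it has at most $N_0+N_\infty-1$ zeros in $\C$. The poles of $h$ bound $N_\infty-1$ intervals of the negative axis. Each of them contains a zero of $h$ or, at a minimum of $|h|$, a zero of $h'/h$. Hence $h'/h$ has at most $2N_0$ positive zeros, counted with multiplicity. The zeros of $h$ cut $\R_{>0}$ into at most $N_0+1$ intervals. By Rolle's theorem on each of them, the equation $h=\alpha-s$ has at most $3N_0+1$ positive roots with multiplicity. These are the roots of $F'$. So $F$ has at most $3N_0+2<6m$ roots with multiplicity.

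Assume next that $\alpha=s$ and $v\ne u^s$. Then $xF'=-h$, so $F$ has at most $N_0+1\le2m$ distinct roots. The values $F(u^i)=F(1)+i\log(u^s/v)$ are distinct, so at least $m-1$ of the points $u^i$ are not roots of $F$. The orders of $h$ at the roots of $F$ therefore add up to at most $m^2-1-(m-1)^2=2m-2$. Thus $F$ has at most $4m-2$ roots with multiplicity.

In both cases $Z(\alpha,R)\le 6m$, which proves (2).
\end{proof}

We need one more piece of notation. For a cube as in Lemma~\ref{lem:support}(2), define $\Phi\colon\Omega^r\to\Omega^r$ on the $j$th factor by
\begin{equation}\label{eq:Phi}
(t_j,u_j,v_j)\ \longmapsto\ \Big(\frac{p_j+t_j}{q},\ u_j,\ \big(u_j^{p_j}v_j\big)^{1/q}\Big).
\end{equation}
This is a semialgebraic open embedding with $\Phi^{-1}(\Gamma^r)=\Gamma^r$. It sends the vector of first coordinates into the cube, and the image of this vector is rational exactly when the vector is.

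\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
By Matiyasevich's nine unknowns theorem \cite{Jo}, no algorithm decides whether a polynomial $G$ in nine variables with integer coefficients has a zero in natural numbers. After a translation, the same holds for zeros in integers $\ge2$. We show that a computable $B$ satisfying \eqref{eq:main} would provide such an algorithm. Since $(2k-1)(1+\frac1{2k})<2k$, we can fix an odd $m\ge7$ with
\begin{equation}\label{eq:m}
K\,(6m^{2k-1})^{1+\frac1{2k}}<m^{2k}.
\end{equation}
Take all $d_j$ equal to $(m^2-1)/2$. Choose a cube for the map $\alpha(s)=s$, with $r=k$, and let $\Phi$ be as in \eqref{eq:Phi}.

Let $\pi_1,\dots,\pi_9$ be distinct primes. Given $G$, define $S\subset\Omega^k$ by
\[
v_j=\pi_j\quad(1\le j\le9),\qquad t_{10}\,u_1\cdots u_9=1,\qquad G(1/t_1,\dots,1/t_9)=0 .
\]
Then $S\cap\Gamma^k$ has a point with $t\in\Q^k$ if and only if $G$ has a zero in integers $\ge2$. Indeed, at such a point $u_j=\pi_j^{1/t_j}$ for $j\le9$, so $\prod_{j\le9}\pi_j^{1/t_j}=1/t_{10}$ is rational. By unique factorization, the rational numbers $1/t_1,\dots,1/t_9>1$ are integers. Conversely, an integer zero determines $t_1,\dots,t_{10}$ and $u_1,\dots,u_9$ by the same formulas, and the remaining $t_j$ and $u_j$ can be chosen freely.

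Let $\Sigma$ be the set of $(R_1,\dots,R_k)$ for which there is a point of $\Phi(S)$ whose $j$th component is encoded by $R_j$ for every $j$. Compute $\ell$ and $X$ by Proposition~\ref{prop:coeff}. Combine each element of $X$ with the signs of $\A(s)$ for $s$ in the cube. Since the cube has rational points, this gives a finite list $L$ of \emph{integral} types of codimension $k$. By Lemma~\ref{lem:support}(1), a system with rational exponents and type in $L$ is equivalent to one with support $\A(\alpha)$, where $\alpha\in(0,1)^k$ is rational, and with coefficient signs in $X$. In particular $D(\tau)>0$ for $\tau\in L$.

Suppose that $G$ has a zero in integers $\ge2$. Then $\Phi(S)\cap\Gamma^k$ has a point whose vector $s$ of first coordinates is rational and lies in the cube. Proposition~\ref{prop:gap}(1) and \eqref{eq:product} give $\tau\in L$ with
\[
B(\tau)\ge D(\tau)\ge m^{2k}.
\]

Suppose conversely that $B(\tau)\ge m^{2k}$ for some $\tau\in L$. Then $D(\tau)>6m^{2k-1}$ by \eqref{eq:main} and \eqref{eq:m}. By \eqref{eq:product} there are a rational $\alpha\in(0,1)^k$ and $(R_1,\dots,R_k)\in\Sigma$ with
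\[
\prod_{j=1}^k Z(\alpha_j,R_j)>6m^{2k-1}.
\]
No factor exceeds $m^2$, so every factor exceeds $6m$. By Proposition~\ref{prop:gap}(2), a point of $\Phi(S)$ encoded by the $R_j$ lies in $\Gamma^k$ and has first coordinates $\alpha$. So $G$ has a zero in integers $\ge2$.

Evaluating $B$ on $L$ thus decides whether $G$ has such a zero, a contradiction.\qed

\subsection{The degrees of optimal systems}
Theorem~\ref{thm:main} also rules out any general method for constructing systems which attain the optimal bound.

\begin{cor}\label{cor:degree}
There is no computable function $\varphi$ such that, for every integral type $\tau$ with $n$ variables, $n+11$ monomials and $D(\tau)>0$, the value $D(\tau)$ is attained by a system with integer exponents of absolute value at most $\varphi(n)$.
\end{cor}

\begin{proof}
Let $I$ be the ideal of the equations in the local ring $\mathcal O$ of a solution, and let $\mathfrak m$ be the maximal ideal. The multiplicity is at least $\mu$ if and only if $\dim\mathcal O/(I+\mathfrak m^\mu)\ge\mu$. This is a rank condition on finitely many derivatives of the equations. In view of the bounds recalled before Definition~\ref{def:D}, for a fixed integer support each condition $n_\A(C)=N$ is then first order over the real field, and only an explicit finite range of $N$ has to be tested. Running through all supports allowed by $\varphi$ would compute $D(\tau)$.
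\end{proof}

\section{Nondegenerate solutions and sharpness for each support}\label{sec:second}

The proof of Theorem~\ref{thm:main} relies on multiple roots and on the rationality of the exponents. The two results of this section depend on neither.

\subsection{Preliminary results}
We begin with the families $\cR_1$ and $\cR_2$. For $T\in\cR_1$ put $\kappa(T)=\sup_{x>0}g_T(x)$. If $T=(1+b^2x)/(1+x)$ with $b>1$, then $\kappa(T)=(b-1)/(b+1)$, so $\kappa$ takes every value in $(0,1)$.

For $R\in\cR_2$, we say that $(R,\theta)$ is \emph{$(u,v)$-controlled} if the equation $g_R=\theta$ has positive roots, and the smallest one $\xi$ and the largest one $\xi'$ satisfy
\[
\xi'/\xi\ge u,\qquad R(\xi')/R(\xi)\le v .
\]
This condition is semialgebraic.

\begin{lemma}\label{lem:small}
Let $0<\theta<1$, $u>1$ and $T\in\cR_1$.
\begin{enumerate}
\item If $Z(\theta,T)=3$, then $\theta\le\kappa(T)$. If $\theta<\kappa(T)$, then $Z^*(\theta,T)=3$.
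\item If $R\in\cR_2$, $Z(\theta,R)=5$ and $(R,\theta)$ is $(u,v)$-controlled, then $u^\theta\le v$.
\item If $u^\theta<v$, there is $R\in\cR_2$ with $Z^*(\theta,R)=5$ such that $(R,\theta')$ is $(u,v)$-controlled for all $\theta'$ near $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion follows from Rolle's theorem and \eqref{eq:F}. If $\theta<\kappa(T)$, then $F$ runs from $-\infty$ to $+\infty$ and decreases somewhere. So it has three distinct roots for some $\lambda$, and they are simple by \eqref{eq:2d+1}.

(2) Let $x_1\le\dots\le x_5$ be the roots of $F$. By Rolle's theorem, all four roots of $g_R=\theta$ lie in $[x_1,x_5]$. As $F$ increases on $(0,\xi]$ and on $[\xi',\infty)$, we get $F(\xi)\ge0\ge F(\xi')$. Hence $u^\theta\le(\xi'/\xi)^\theta\le R(\xi')/R(\xi)\le v$.

(3) Choose $U>u$ with $U^\theta<v$. Apply Lemma~\ref{lem:pade} with $s=\theta$ and the points $1,1,\sqrt U,U,U$, and obtain $P,Q,f$ and $R_0$. The equation $g_{R_0}=\theta$ has four simple positive roots, with $\xi=1$ and $\xi'=U$. So every pair $(R,\theta')$ close to $(R_0,\theta)$ is $(u,v)$-controlled.

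Now replace $P$ by $P+\eta(x-\sqrt U)$ with $\eta>0$ small. Its roots remain simple and negative. Away from its roots, $f$ is negative on $(0,\sqrt U)$ and positive on $(\sqrt U,\infty)$. The new function $f-\eta(x-\sqrt U)$ is positive at $1$ and negative at $U$. It therefore changes sign five times, and its five roots are simple by \eqref{eq:2d+1}.
\end{proof}

Let $\R_{\exp}$ be the ordered field of real numbers with the exponential function. We use two results about it.
\begin{itemize}
\item[(W)] Let $g\in\Z[x_1,\dots,x_r,e^{x_1},\dots,e^{x_r}]$. If $g$ has a real zero, then it has one which is a nondegenerate solution of $f_1=\dots=f_r=0$ for some $f_1,\dots,f_r$ in the same ring \cite[Theorem 5.1]{Wi}.
\item[(MW)] The theory of $\R_{\exp}$ is axiomatized by a recursive set of sentences together with the existential sentences true in $\R_{\exp}$ \cite{MW}.
\end{itemize}

\begin{lemma}\label{lem:open}
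Suppose that one can decide whether a given \emph{open} semialgebraic set $S\subset\Omega^r$ meets $\Gamma^r$, where $r$ is part of the input. Then the theory of $\R_{\exp}$ is decidable.
\end{lemma}

\begin{proof}
We first show that one can decide whether an open semialgebraic set $O\subset\R^r\times\R^r$ contains a point $(x,e^x)$, the exponential being taken coordinatewise. Write each $e^{x_j}$ as a quotient of two numbers greater than $1$. The question becomes whether an open semialgebraic set $O'\subset\R^{2r}\times(1,\infty)^{2r}$ contains a point $(\log u,u)$. For $(t,u,v)\in\Omega$ consider the interval
\[
I(t,v)=\Big[\frac{1-1/v}{t},\ \frac{v-1}{t}\Big].
\]
The interval $I(t,u^t)$ contains $\log u$ and shrinks to it as $t\to0$. So $O'$ contains a point $(\log u,u)$ if and only if $\Gamma^{2r}$ meets the set defined by $\prod_jI(t_j,v_j)\times\{u\}\subset O'$. This set is semialgebraic and open.

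Every existential sentence is effectively equivalent to one which asserts that some $g$ as in (W) has a real zero. We claim that $g$ has a zero if and only if there are $f\in\Q[x,e^x]^r$, a rational point $x^0$, and rational numbers $\rho,M>0$ such that
\begin{equation}\label{eq:certificate}
\begin{aligned}
\langle f(x),x-x^0\rangle&\ge0 &&\text{for }\rho<|x-x^0|<2\rho,\\
g(x)^2&\le M\,|f(x)|^2 &&\text{for }|x-x^0|<2\rho .
\end{aligned}
\end{equation}
The first condition gives a zero of $f$ in the ball by Brouwer's theorem, and the second makes it a zero of $g$. Conversely, take a zero $z$ of $g$ and a system $f$ as in (W). Multiply $f$ by a rational matrix so that its Jacobian at $z$ is close to the identity. Then \eqref{eq:certificate} holds for $\rho$ small, $|x^0-z|<\rho/10$ and $M$ large.

The failure of \eqref{eq:certificate} means that $(x,e^x)$ lies in an open semialgebraic set for some $x$, so it can be decided. Hence the true existential sentences can be enumerated. By (MW), the complete theory of $\R_{\exp}$ has a recursively enumerable set of axioms, and so it is decidable.
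\end{proof}

\subsection{The optimal rule and Tarski's problem}
Macintyre and Wilkie \cite{MW} proved that the theory of $\R_{\exp}$ is decidable if Schanuel's conjecture holds. Under that conjecture, the next theorem therefore gives an algorithm for the optimal bound with real exponents, in contrast with Theorem~\ref{thm:main}.

\begin{thm}\label{thm:tarski}
The following are equivalent:
\begin{enumerate}
\item the theory of $\R_{\exp}$ is decidable;
\item $D_\R$ is computable;
\item $D^*_\R$ is computable.
\end{enumerate}
Moreover, they all hold if $D^*$ is computable.
\end{thm}

\begin{proof}
Treat the exponents and the coefficients as variables. As in the proof of Corollary~\ref{cor:degree}, the conditions $n_\A(C)=N$ and $n^*_\A(C)=N$ are first order in $\R_{\exp}$, and only finitely many $N$ have to be tested. So (1) implies (2) and (3).

Let $S\subset\Omega^r$ be open and semialgebraic. We shall compute a finite list $L$ of integral types with two properties:
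\begin{itemize}
\item[(a)] if $D_\R(\tau)\ge225^r$ for some $\tau\in L$, then $S$ meets $\Gamma^r$;
\item[(b)] if $S$ meets $\Gamma^r$, then $D^*(\tau)\ge 225^r$ and $D_\R(\tau)\ge225^r$ for some $\tau\in L$.
\end{itemize}
Every system with type in $L$ will have finite $n_\A(C)$, so that $D^*\le D^*_\R\le D_\R$ on $L$. Any one of these three functions then decides whether $S$ meets $\Gamma^r$, and Lemma~\ref{lem:open} finishes the proof.

Take $k=4r$. For each $j\le r$ use four factors, of degrees $1,1,2,2$, with exponents
\[
s_j,\quad s_j-1,\quad s_j,\quad s_j-1 .
\]
This defines a map $\alpha(s)$. Choose a cube for it by Lemma~\ref{lem:support}(2), and let $\Phi$ be as in \eqref{eq:Phi}. Write the four rational functions as $T_j,\,1/\tilde T_j,\,R_j,\,1/\tilde R_j$. Since $Z(s-1,1/R)=Z(1-s,R)$, the product in \eqref{eq:product} is
\begin{equation}\label{eq:225}
\prod_{j=1}^r Z(s_j,T_j)\,Z(1-s_j,\tilde T_j)\,Z(s_j,R_j)\,Z(1-s_j,\tilde R_j)\ \le\ (3\cdot3\cdot5\cdot5)^r,
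\end{equation}
and likewise for $Z^*$.

Define the semialgebraic set $\Sigma$ by the following condition. For every $s\in(0,1)^r$ with
\begin{equation}\label{eq:window}
1-\kappa(\tilde T_j)\le s_j\le\kappa(T_j),\qquad j=1,\dots,r,
\end{equation}
there are $u_j>1$ and $v_j^-,v_j^+>0$ such that
\begin{itemize}
\item each $(R_j,s_j)$ is $(u_j,v_j^+)$-controlled;
\item each $(\tilde R_j,1-s_j)$ is $(u_j,u_j/v_j^-)$-controlled;
\item $(s_j,u_j,v_j)_{j\le r}\in\Phi(S)$ whenever $v_j^-\le v_j\le v_j^+$ for all $j$.
\end{itemize}
Let $L$ combine the elements of the set $X$ of Proposition~\ref{prop:coeff} with the signs of $\A(\alpha(s))$ on the cube. By Lemma~\ref{lem:support}(1), every real support with these signs is equivalent to $\A(\alpha(s))$ for some $s\in(0,1)^r$. In particular, all numbers of solutions are finite.

To prove (a), suppose that equality holds in \eqref{eq:225} at a point of $\Sigma$. Lemma~\ref{lem:small}(1) gives \eqref{eq:window}, so we have numbers $u_j,v_j^\pm$ as above. Lemma~\ref{lem:small}(2) gives $v_j^-\le u_j^{s_j}\le v_j^+$. Thus $\Phi(S)$ meets $\Gamma^r$, and so does $S$.

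To prove (b), choose a point $(s_j,u_j,u_j^{s_j})_{j\le r}$ of the open set $\Phi(S)$ with $s$ rational. Choose $v_j^-<u_j^{s_j}<v_j^+$ so close that the third requirement holds on a neighborhood of $s$. By Lemma~\ref{lem:small}(3) there are $R_j,\tilde R_j$ with $Z^*(s_j,R_j)=Z^*(1-s_j,\tilde R_j)=5$ for which the first two requirements also hold near $s$. Finally, choose $\kappa(T_j)=s_j+\eta$ and $\kappa(\tilde T_j)=1-s_j+\eta$ with $\eta>0$ small. We obtain a point of $\Sigma$. By Lemma~\ref{lem:small}(1) and Proposition~\ref{prop:coeff}, it gives a system with rational exponents and $225^r$ nondegenerate positive solutions.
\end{proof}

\subsection{The space of supports in case $k=2$}
For a single integer support, the Tarski--Seidenberg theorem shows that $n_\A(C)$ is determined by the signs of finitely many polynomials in $C$. One may hope for conditions which are polynomial in the exponents too; compare the introduction of \cite{Bi}.

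\begin{definition}\label{def:rule}
Fix $n$ and $k$. A \emph{polynomial rule of signs} is an upper bound $B(\A,C)$ for the finite values of $n_\A(C)$, $\A\subset\Z^n$, which depends only on the signs of a finite list of real polynomials in the exponents and the coefficients. The list is required to contain the maximal minors of $C$. The rule is \emph{sharp for each support} if, whenever $n_\A(C)$ is finite, there is $C'$ such that $(\A,C')$ gives the same signs as $(\A,C)$ and $n_\A(C')=B(\A,C)$.
\end{definition}

On circuits, \cite{BDF} provides such a rule. There is none in the next codimension.

\begin{thm}\label{thm:codim2}
For $k=2$ and all sufficiently large $n$, no polynomial rule of signs is sharp for each support. The same holds with $n^*_\A(C)$ in place of $n_\A(C)$.
\end{thm}

\begin{proof}
Take $d_1=2$ and $d_2=1$. Put $M(x)=(1+4x)/(1+x)$ and $R_\rho(x)=M(x)M(x/\rho)$. Apply Proposition~\ref{prop:coeff} to
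\[
\Sigma=\{(R_\rho,T):\rho>1,\ \kappa(T)=1-1/\rho\}.
\]
Repeating the equation $[1,1]$ in its proof gives every large $n$. For $0<\alpha<1/3$ and $0<\gamma<1$ consider the support $\A(\alpha,1-\gamma)$. Let $N(\alpha,\gamma)$ be the maximum in \eqref{eq:product} and $N^*(\alpha,\gamma)$ its nondegenerate version, so that $N^*\le N\le15$. We claim that, for $\alpha$ small,
\begin{equation}\label{eq:wall}
\gamma<16^{-1/\alpha}\ \Longrightarrow\ N<15,\qquad\qquad \gamma>2^{-1/\alpha}\ \Longrightarrow\ N^*=15 .
\end{equation}

Suppose that the value $15$ is attained at $(R_\rho,T)$. Then $\gamma\ge1/\rho$ by Lemma~\ref{lem:small}(1). Since $g_M>0$ and $g_M(1/2)=1/3$, the function $g_{R_\rho}$ exceeds $\alpha$ at $1/2$ and at $\rho/2$. As $1<R_\rho<16$, the pair $(R_\rho,\alpha)$ is $(\rho,16)$-controlled. Lemma~\ref{lem:small}(2) gives $\rho^\alpha\le16$, so $\gamma\ge16^{-1/\alpha}$.

For the second implication take $\rho=2^{1/\alpha}$. Then $Z^*(1-\gamma,T)=3$. As $\alpha\to0$, the values of $x^\alpha/R_\rho(x)$ at the points $\alpha<1/\alpha<\alpha\rho<\rho/\alpha$ tend to $1,\frac14,\frac12,\frac18$. This function tends to $0$ at $0$ and to $\infty$ at $\infty$. So for small $\alpha$ it takes the value $\frac13$ five times, and $Z^*(\alpha,R_\rho)=5$. This proves \eqref{eq:wall}.

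Let $B$ be a polynomial rule of signs which is sharp for each support. Give it the value $0$ on the lists of signs where it is not yet defined. Let $W$ be the set of $(\alpha,\gamma)$ such that, for all large real $q$, some $C$ with signs in $X$ satisfies $B(q\,\A(\alpha,1-\gamma),C)\ge15$. This set is semialgebraic. For fixed $(\alpha,\gamma)$ the condition on $q$ is semialgebraic, hence eventually true or eventually false. For a rational point it can therefore be tested on large common denominators $q$. By sharpness, a rational point lies in $W$ exactly when $N=15$, or $N^*=15$ in the nondegenerate version.

The boundary of $W$ lies in the zero set of a nonzero polynomial. Write it as $\gamma^{\,j}\big(h_0(\alpha)+\gamma\,h_1(\alpha,\gamma)\big)$ with $h_0\neq0$. For a large integer $l$ and a small $\varepsilon>0$, it does not vanish on the connected region
\[
0<\alpha<\varepsilon,\qquad 0<\gamma<\alpha^l .
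\]
So this region is contained in $W$ or disjoint from it. But it contains rational points of both kinds in \eqref{eq:wall}, a contradiction.
\end{proof}

\end{document}
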